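\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{para}[equation]{}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cl}{C\ell}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
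\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\KKO}{KKO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hol}{Hol}

\title{Callias width and the Rosenberg index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kubota proved that a closed spin manifold has non-zero maximal Rosenberg index if it contains arbitrarily wide immersed bands, or cubes, with non-trivial higher index.
We extend this theorem to Dirac operators with a potential on arbitrary immersed open manifolds. The only estimate assumed is a lower bound on the zeroth order term of the Lichnerowicz formula, so the twisting bundle may have unbounded curvature. For closed manifolds the resulting condition is equivalent to the non-vanishing of the maximal Rosenberg index.
We also show that wide bands or cubes with non-zero reduced index force the Rosenberg index to survive in the minimal exact completion of the group ring.
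For non-compact manifolds we give two counterexamples: uniform $1$-connectedness alone is not a sufficient hypothesis, and the theorem fails for the reduced Roe algebra even under bounded geometry.
\end{abstract}
\maketitle

\section{Introduction}\label{section:1}
Let $M$ be a connected complete Riemannian spin manifold of dimension $d$ with fundamental group $\Gamma$. The Dirac operator of the universal covering $\wM$ has an index $\Ind_\Gamma(\Dir_{\wM})$ in the real K-theory of the maximal equivariant Roe algebra $C^*_{\max}(\wM)^\Gamma$. If $M$ is closed, this is the Rosenberg index $\alpha_{\max}(M)\in\KO_d(C^*_{\max}\Gamma)$, an obstruction to positive scalar curvature (psc). Schick \cite[Conjecture 1.5]{Sch} proposed that it should account for every psc obstruction obtained from the index theory of Dirac operators. This has been confirmed for enlargeability and almost flat bundles by Hanke and Schick \cite{HS06,HS07,Han}, and for the codimension $2$ obstruction of \cite{HPS} by Kubota and Schick (see \cite{KS}). Hunger \cite{Hun} treated almost flat Fredholm bundles.

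Gromov's band width inequality \cite{Gro} gives a further obstruction, formulated in index theoretic terms by Zeidler \cite{Zei22}. The $\mathcal{KO}$-width of $M$ is the supremum of $\mathrm{dist}(\partial_+V,\partial_-V)$ over the compact $d$-dimensional spin bands $V$, isometrically immersed in $M$, such that $\partial_+V$ has non-zero index in $\KO_{d-1}(C^*_{\max}\pi_1V)$. Zeidler conjectured that a closed spin manifold of infinite $\mathcal{KO}$-width has non-zero Rosenberg index. Kubota \cite{Kub} proved this for the maximal completion. He did the same for the $\mathcal{KO}_m$-multiwidth, defined with cube-like domains in place of bands, and he stated both results for every complete $M$ such that $\wM$ is uniformly $1$-connected. This last condition means that the loops in any ball of radius $R$ contract in the concentric ball of some radius $\varphi(R)$.

Such statements cannot be expected to follow from a general injectivity theorem for assembly maps. Recent preprints of OpenAI exhibit kernel elements for the reduced Baum--Connes map \cite{OAIa} and for the reduced and maximal coarse assembly maps \cite{OAIb,OAIc}. In this paper we ask which obstructions are dominated by the index, and in which completions.

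The Dirac operator proofs of the band width inequality \cite{Zei22,Zei20,Cec} use operators of Callias type, with a flat bundle and a particular potential. We allow both to be arbitrary.

\begin{defn}\label{defn:datum}
A \emph{Callias datum} $\bE=(V,f,E,\Phi)$ on $M$ consists of
\begin{itemize}
\item a manifold $V$ without boundary and a local diffeomorphism $f\colon V\to M$;
\item a graded bundle $E\to V$ of finitely generated projective Hilbert modules over a unital graded real C*-algebra $A$, with an even metric connection $\nabla$ of curvature $R^E$;
\item a smooth odd self-adjoint endomorphism $\Phi$ of $E$ such that the function $\|(1+\Phi^2)^{-1}\|$ belongs to $C_0(V)$.
\end{itemize}
We give $V$ the pulled back spin structure and metric, which may be incomplete. The Kasparov module $(C_0(V;E),\Phi(1+\Phi^2)^{-1/2})$ defines a class $[\Phi]\in\KO_0(C_0(V)\otimes A)$, and we put
\[\Ind(\bE):=\langle[\Phi],[\Dir_V]\rangle\in\KO_d(A).\]
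\end{defn}
This pairing is the K-theoretic form of the index of $\Dir_E+\Phi$ (cf.~\cite{Bun}). The Lichnerowicz formula reads $(\Dir_E+\Phi)^2=\nabla^*\nabla+\mathrm{scal}/4+\cR_\bE$, where
\begin{equation}\label{eq:R}
\cR_\bE=\sum_{i<j}c(e_i)c(e_j)\hot R^E(e_i,e_j)+\sum_ic(e_i)\hot\nabla_{e_i}\Phi+1\hot\Phi^2
\end{equation}
for a local orthonormal frame $(e_i)$. To draw a conclusion from $\mathrm{scal}>4\sigma$ by a pointwise estimate, one asks that $\cR_\bE\geq-\sigma$.

\begin{defn}
The \emph{Callias width} of $M$ is the supremum of $\sigma^{-1/2}$ over those $\sigma>0$ for which there is a Callias datum $\bE$ on $M$ with $\Ind(\bE)\neq0$ and $\cR_\bE\geq-\sigma$.
\end{defn}

For non-compact $M$ we need the following hypothesis.
\begin{defn}\label{defn:tame}
We call $M$ \emph{tame} if the following conditions hold.
\begin{itemize}
\item[(T1)] There is a coarsely dense subset $Z\subset M$ such that, for each $L$, the balls of radius $L$ in $\wM$ contain a bounded number of points of the preimage $\widetilde Z$.
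\item[(T2)] For each $L$ there is $\Lambda$ such that every $L$-Lipschitz map $S^1\to\wM$ extends to a $\Lambda$-Lipschitz map of the disc.
\end{itemize}
\end{defn}
Condition (T1) is the coarse bounded geometry under which the maximal Roe algebra is defined \cite{GWY}. If $M$ has bounded geometry and $\wM$ is uniformly $1$-connected, then $M$ is tame (Lemma \ref{lem:tame}). In particular closed manifolds are tame. Our first main theorem is the following.

\begin{thm}\label{thm:main}
Let $M$ be a tame complete Riemannian spin manifold. If $M$ has infinite Callias width, then $\Ind_\Gamma(\Dir_{\wM})\neq0$ in $\KO_d(C^*_{\max}(\wM)^\Gamma)$.
\end{thm}

If $M$ is closed, the Mishchenko bundle on $V=M$ with $\Phi=0$ is a datum with $\cR_\bE=0$ and index $\alpha_{\max}(M)$. So in this case the hypothesis is also necessary.

\begin{cor}\label{cor:closed}
Let $M$ be a closed Riemannian spin manifold. Then $\alpha_{\max}(M)=0$ if and only if there is $\sigma>0$ such that $\Ind(\bE)=0$ for every Callias datum with $\cR_\bE\geq-\sigma$.
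\end{cor}

Thus a vanishing Rosenberg index has the same effect on these operators as a positive lower bound on the scalar curvature. This is a precise form of Schick's conjecture for pointwise Lichnerowicz arguments with a fixed metric. It does not cover arguments that first deform the metric, such as the recent one in \cite{MWXYZ}.

For example, the cube inequality (see \cite{WXY}) holds with the curvature hypothesis replaced by the vanishing of the index. Following \cite[Section 3]{Kub}, a $\square^m$-domain is a compact $d$-manifold with corners $V$ with a face-preserving map to $[-1,1]^m$, whose boundary is the union of the preimages $\partial_{j,\pm}V$ of the facets. Its corner is the closed manifold $V_\pitchfork=\bigcap_j\partial_{j,+}V$. Bands are the case $m=1$.

\begin{cor}\label{cor:cube}
Let $M$ be tame with $\Ind_\Gamma(\Dir_{\wM})=0$. There is $\sigma>0$ with the following property. If $V$ is a $\square^m$-domain isometrically immersed in $M$, and $E_0\to V$ is a bundle as in Definition \ref{defn:datum} with $\Ind(\Dir_{V_\pitchfork,E_0})\neq0$ in $\KO_{d-m}(A)$, then
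\[\sum_{j=1}^m\frac{\pi^2}{\mathrm{dist}(\partial_{j,+}V,\partial_{j,-}V)^2}+\binom d2\|R^{E_0}\|_\infty\geq\sigma.\]
\end{cor}
For flat $E_0$ this gives \cite[Theorems 1.3 and 1.5]{Kub} for tame manifolds.

Our second main theorem strengthens the conclusion. Let $\rtimes_\mu$ be an exact correspondence crossed product functor for $\Gamma$, in the sense of \cite{BEW}. Let $C^*_\mu\Gamma$ be the closure of $\bR\Gamma$ in $\bC\rtimes_\mu\Gamma$, and let $\alpha_\mu(M)$ be the image of $\alpha_{\max}(M)$ in $\KO_d(C^*_\mu\Gamma)$. The smallest such functor is used to reformulate the Baum--Connes conjecture \cite{BGW,BEW}. Its group algebra is a proper quotient of $C^*_{\max}\Gamma$ for every non-amenable $\Gamma$, and equals $C^*_r\Gamma$ for exact $\Gamma$ (see \cite[Section 1]{ABES}).

We call a Callias datum \emph{tempered} if it is obtained from another one by taking the spatial tensor product with the flat bundle $\widehat V\times_GC^*_rG$. Here $G$ is a countable group and $\widehat V\to V$ is a principal $G$-bundle such that $\widehat V\to M$ lifts to $\wM$. The universal covering of a connected $V$ is an example of such a bundle.

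\begin{thm}\label{thm:main2}
Let $M$ be a closed Riemannian spin manifold. Suppose that for every $\sigma>0$ there is a tempered Callias datum with $\Ind(\bE)\neq0$ and $\cR_\bE\geq-\sigma$. Then $\alpha_\mu(M)\neq0$ for every exact correspondence crossed product functor $\rtimes_\mu$.
\end{thm}

\begin{cor}\label{cor:exotic}
Let $M$ be a closed Riemannian spin manifold admitting isometric immersions of arbitrarily wide $\square^m$-domains $V$ whose corners have non-zero index in $\KO_{d-m}(C^*_r\pi_1V)$. Then $\alpha_\mu(M)\neq0$ for every such $\rtimes_\mu$.
\end{cor}

Finally we show that two natural strengthenings of Theorem \ref{thm:main} are false, already for bands.

\begin{thm}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item There is a complete, uniformly $1$-connected metric on $\bR^4$ which satisfies {\rm(T1)}, has infinite $\mathcal{KO}$-width, and has vanishing maximal coarse index.
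\item There is a uniformly $1$-connected spin $6$-manifold of bounded geometry whose reduced coarse index vanishes, and which contains arbitrarily wide embedded bands $V$ with a map $V\to S^1$ such that $\partial_+V$ has non-zero index in $\KO_5(C^*_r\bZ)$.
\end{enumerate}
\end{thm}
By (1), Theorem 1.3 of the arXiv version of \cite{Kub} needs an additional hypothesis such as (T2). The reason is that \cite[Lemma 2.1]{Kub} contracts a loop inside the image of a band, and this contraction need not lift to the band. The results of \cite{Kub} on closed manifolds are not affected. We do not decide whether a closed manifold can behave as in (2).

The proof of Theorem \ref{thm:main} follows two known ideas. One is to assemble approximate holonomies in a quotient $\prod/\bigoplus$ of C*-algebras \cite{HS06}. The other is to lift finite propagation operators along an immersion \cite{Kub}. The main new step is Lemma \ref{lem:holonomy}. The inequality $\cR_\bE\geq-\sigma$ gives no bound on $\|R^E\|$, so the usual estimate of holonomy by curvature is unavailable. We use the resolvent of a one-dimensional Dirac operator to show that the holonomy of a contractible loop is nevertheless almost trivial on the vectors where $\Phi$ is small. Theorem \ref{thm:main2} combines this with the Fell absorption argument which Antonini, Buss, Engel and Siebenand \cite{ABES} developed for low degree cohomology classes. The sources of the examples are described in Section \ref{section:examples}.

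\section{Proof of Theorem \ref{thm:main}}\label{section:main}
C*-algebras are real and graded unless stated otherwise, and we complexify freely when estimating norms. Our convention is $\KO_j(B)=\KO_0(B\hot\Cl_{j,0})$, so the generators of $\Cl_{0,m}$ are odd self-adjoint unitaries. Paths are composed from right to left, and $\bar c$ is the reverse of $c$.

\subsection{Holonomy of a Callias datum}
Fix a datum $\bE$ with $\cR_\bE\geq-\varepsilon^2$, where $\varepsilon>0$, and put
\[\Psi:=\varepsilon^{-1}\Phi,\qquad\rho:=(1+\Psi^2)^{-1/2},\qquad r:=(\Psi+i)^{-1}.\]
Then $r$ is the product of $\rho$ and a unitary commuting with $\rho$, and $\|r\|=\|\rho\|$ belongs to $C_0(V)$. We first observe that the one-sided bound on $\cR_\bE$ controls each of its terms.

\begin{lem}\label{lem:pointwise}
For tangent vectors $X,Y$ at a point of $V$ we have
\[\|\rho(\nabla_X\Psi)\rho\|\leq\varepsilon|X|,\qquad\|\rho R^E(X,Y)\rho\|\leq\varepsilon^2|X||Y|,\qquad\|\nabla_Xr\|\leq\varepsilon|X|.\]
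\end{lem}
\begin{proof}
The operator $T=\varepsilon^{-2}\rho(\cR_\bE+\varepsilon^2)\rho$ is positive. By \eqref{eq:R} it equals $1+\sum_IT_I$, where $I$ runs over the subsets of $\{1,\dots,d\}$ with one or two elements and
\[T_{\{i\}}=\varepsilon^{-1}c(e_i)\hot\rho(\nabla_{e_i}\Psi)\rho,\qquad T_{\{i,j\}}=\varepsilon^{-2}c(e_i)c(e_j)\hot\rho R^E(e_i,e_j)\rho.\]
Since $\nabla\Psi$ is odd and $R^E$ is even, conjugation by the unitary $c(e_k)\hot1$ changes the sign of $T_I$ if $k\in I$ and fixes it otherwise. These conjugations generate an action of $(\bZ/2)^d$ under which the $T_I$ transform by distinct non-trivial characters $\chi_I$. Hence
\[1\pm T_I=2^{-d}\sum_{g\in(\bZ/2)^d}(1\pm\chi_I(g))\,g\cdot T\geq0,\]
and $\|T_I\|\leq1$. As the frame is arbitrary, the first two inequalities follow. The third follows from $\nabla r=-r(\nabla\Psi)r$.
\end{proof}

By a \emph{$\Lambda$-contraction} at a point $v$ we mean a smooth map $h(s,t)$ on $[0,1]\times\bR/\bZ$ with $|\partial_sh|,|\partial_th|\leq\Lambda$, which takes the value $v$ whenever $s=0$ or $t\in[0,1/2]$.

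\begin{lem}\label{lem:holonomy}
Let $h$ be a $\Lambda$-contraction at $v\in V$, and assume $\delta:=\varepsilon\Lambda\leq1/2$. Then the holonomy $\Hol$ of $E$ along $h(1,\cdot)$ satisfies $\|(\Hol-1)\rho(v)^2\|\leq17\delta$.
\end{lem}
\begin{proof}
Using a faithful graded representation of $A$, we regard $h^*E$ as a bundle of complex Hilbert spaces with grading operator $\gamma$. Trivialize it by parallel transport in the $s$-direction, and let $\cH$ be the fibre over $v$. Then $\nabla_s=\partial_s$ and $\nabla_t=\partial_t+\omega$, where $\partial_s\omega=R^E(\partial_sh,\partial_th)$. If $s=0$ or $t\in[0,1/2]$, then $\omega=0$ and $\Psi=\Psi(v)$.

Consider the self-adjoint operators
\[D_s:=i\gamma\nabla_t+\Psi(s,\cdot)\]
on $L^2(\bR/\bZ;\cH)$, with common domain $H^1$. Since $\gamma$ anticommutes with $\Psi$, Lemma \ref{lem:pointwise} gives
\[\|(D_s\pm i)\eta\|^2=\|\nabla_t\eta\|^2+\|\rho^{-1}\eta\|^2+\langle\eta,i\gamma(\nabla_t\Psi)\eta\rangle\geq(1-\delta)\|\rho^{-1}\eta\|^2.\]
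So $G_s:=(D_s+i)^{-1}$ satisfies $\|\rho^{-1}G_s\|\leq\sqrt2$ and $\|G_s\rho^{-1}\|\leq\sqrt2$. By Lemma \ref{lem:pointwise} again,
\[\|\partial_sG_s\|=\|G_s(i\gamma\,\partial_s\omega+\partial_s\Psi)G_s\|\leq2(\delta^2+\delta)\leq3\delta.\]

Let $\xi\in\cH$ be a unit vector, viewed as a constant function, and put $\eta:=G_1\xi$. Since $G_0\xi=r(v)\xi$, we have $\|\eta-r(v)\xi\|\leq3\delta$. Also $\|\eta\|\leq1$. From now on $r$ and $\nabla_t$ are taken at $s=1$, where $\|r-r(v)\|\leq\delta$.

Apply $r$ to the equation $i\gamma\nabla_t\eta+(\Psi+i)\eta=\xi$. As $r\gamma=-\gamma r^*$, we obtain
\[\|r^*\nabla_t\eta\|=\|r\xi-\eta\|\leq4\delta.\]
Therefore $\zeta:=r^*\eta\in H^1$ satisfies the $L^2$-estimates
\[\|\nabla_t\zeta\|\leq5\delta,\qquad\|\zeta-\rho(v)^2\xi\|\leq4\delta.\]
By the second, there is $t_0\in[0,1/2]$ with $|\zeta(t_0)-\rho(v)^2\xi|\leq6\delta$. The parallel transport from $t_0$ to $t_0+1$ is $\Hol$, so the first gives $|(\Hol-1)\zeta(t_0)|\leq5\delta$. Hence $|(\Hol-1)\rho(v)^2\xi|\leq5\delta+12\delta$.
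\end{proof}

We now push $E$ down to $M$. For $x\in M$ let $H_x:=\bigoplus_{f(v)=x}E_v$. This is a Hilbert $A$-module on which bounded functions of $\Psi$ act diagonally. For a path $c$ from $x$ to $y$ we define $U(c)\colon H_x\to H_y$ as follows. On $E_v$ it is the parallel transport along the lift of $c$ starting at $v$ if the whole of $c$ lifts, and it is zero otherwise. Distinct lifts have distinct end points. So $U(c)$ is an even partial isometry, $U(c)^*=U(\bar c)$, and $U(c'c)=U(c')U(c)$.

\begin{lem}\label{lem:transport}
Assume {\rm(T2)}. For each $L$ there is $\Lambda$, depending only on $M$ and $L$, such that
\[\|rU(c)-U(c)r\|\leq\varepsilon L,\qquad\|(U(c)-U(c'))\rho^2\|\leq18\varepsilon\Lambda\]
whenever $c,c'$ are piecewise geodesic paths of length at most $L$ that are homotopic relative to their end points.
\end{lem}
\begin{proof}
The first inequality holds on each summand by Lemma \ref{lem:pointwise}, and the images of distinct summands are orthogonal.

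Let $x$ be the initial point of $c$. Parametrize $\bar c'c$ smoothly, with speed bounded in terms of $L$, so that it is stationary near $[0,1/2]$. By (T2) and smoothing, this loop is $h(1,\cdot)$ for a $\Lambda$-contraction $h$ at $x$, where $\Lambda$ depends only on $M$ and $L$. We may assume $\delta=\varepsilon\Lambda\leq1/2$, since otherwise there is nothing to prove.

Let $v\in f^{-1}(x)$ satisfy $\|\rho(v)\|>\delta$. The function $\|\rho\|=\|r\|$ is $\varepsilon$-Lipschitz along paths. So any partial lift, starting at $v$, of a path of length at most $\Lambda$ stays in the compact set $\{\|\rho\|\geq\|\rho(v)\|-\delta\}$. Hence every such path lifts completely. The lifts of the paths $h(\cdot,t)$ form a $\Lambda$-contraction at $v$. It follows that $c$ and $c'$ lift to paths from $v$ with the same end point, and by Lemma \ref{lem:holonomy} the operator $(U(c)-U(c'))\rho^2$ has norm at most $17\delta$ on $E_v$. By orthogonality the same bound holds on the sum of all these $E_v$.

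On the sum of the remaining summands we have $\|\rho^2\|\leq\delta^2$, so the norm there is at most $2\delta^2\leq\delta$.
\end{proof}

We also record the criterion for tameness quoted in the introduction.

\begin{lem}\label{lem:tame}
If $M$ has bounded sectional curvature and positive injectivity radius, and $\wM$ is uniformly $1$-connected, then $M$ is tame. This applies to every closed $M$.
\end{lem}
\begin{proof}
Let $a>0$ be small compared with the injectivity radius and the curvature scale, and let $Z$ be a maximal $a$-separated subset of $M$. Volume comparison gives (T1). Let $Y$ be the $2$-skeleton of the Rips complex of $\widetilde Z$ at scale $3a$. Geodesic coning defines a Lipschitz map $Y\to\wM$.

Cut an $L$-Lipschitz loop $\ell$ into a bounded number of arcs of length at most $a$, and move the cut points to nearest points of $\widetilde Z$. This gives an edge loop $\ell'$ in $Y$, whose image is joined to $\ell$ by a geodesic homotopy with bounded Lipschitz constant. Next contract $\ell$ in a ball of bounded radius, triangulate the contraction finely, and move its vertices to $\widetilde Z$. This shows that $\ell'$ is null-homotopic in a subcomplex $Y'$ with a bounded number of vertices. All bounds depend only on $M$ and $L$. So there are finitely many pairs $(Y',\ell')$ up to isomorphism, and $\ell'$ bounds a disc with bounded Lipschitz constant. This proves (T2).

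The universal covering of a closed manifold is uniformly $1$-connected \cite[Lemma 2.2]{Kub}.
\end{proof}

\subsection{Transferring finite propagation operators}
From now on $M$ is tame. Let $\cG$ be the groupoid of homotopy classes of paths in $M$ with end points in $Z$. For $g\in\cG$ choose a shortest geodesic $c_g$ in the class $g$, and let $|g|$ be its length. By (T1), each point of $Z$ is the source, and the target, of at most $N(L)<\infty$ elements with $|g|\leq L$.

\begin{para}\label{para:roe}
For a C*-algebra $W$, let $W[\cG]$ be the convolution $*$-algebra of bounded functions $T\colon\cG\to W$ supported in $\{|g|\leq L\}$ for some $L$. Such a $T$ is a finite sum of functions supported on bisections, that is, on sets where the source and target maps are injective. If $T$ is supported on a bisection, then $T^*T\leq\sup_g\|T(g)\|^2$ in the unitization of the C*-algebra $\ell^\infty(Z;W)\subset W[\cG]$.

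It follows that $W[\cG]$ has an enveloping C*-algebra $C^*(\cG;W)$. It also follows that a non-degenerate representation of $W'[\cG]$, for an ideal $W'\subset W$, extends to $W[\cG]$. Since $W\mapsto W[\cG]$ preserves short exact sequences, so does $W\mapsto C^*(\cG;W)$.

The algebra $\bK[\cG]$ consists of the $\Gamma$-invariant locally compact operators of finite propagation on $\ell^2(\widetilde Z)\otimes\ell^2$. Thus $C^*(\cG;\bK)$ is the maximal equivariant Roe algebra $C^*_{\max}(\wM)^\Gamma$ of \cite{GWY}. If $M$ is closed we take $Z$ to be a point, and then $\cG=\Gamma$.
\end{para}

Let $\bE_n=(V_n,f_n,E_n,\Phi_n)$ be Callias data over algebras $A_n$, with $\cR_{\bE_n}\geq-\varepsilon_n^2$ and $0<\varepsilon_n\to0$. We write $\Psi_n$, $\rho_n$, $H_{n,x}$, $U_n$ for the objects defined above. The functions $(x\pm i)^{-1}$ generate $C_0(\bR;\bC)$, and the multiples of $(1+x^2)^{-1}$ are dense in it. So Lemma \ref{lem:transport} shows that, for each $a\in C_0(\bR)$ and each $L$,
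\begin{equation}\label{eq:asymptotic}
\|a(\Psi_n)U_n(c)-U_n(c)a(\Psi_n)\|\to0,\qquad\|a(\Psi_n)(U_n(c)-U_n(c'))\|\to0,
\end{equation}
uniformly over homotopic piecewise geodesic paths $c,c'$ of length at most $L$.

Let $S:=C_0(-1,1)\subset C_0(\bR)$, graded by parity. For a nuclear C*-algebra $W$ put
\[H_n:=\bigoplus_{z\in Z}H_{n,z},\qquad B_n:=\bK(H_n),\qquad Q(W):=\frac{\prod_nB_n\hot W}{\bigoplus_nB_n\hot W}.\]
For $a\in S$, the endomorphism $a(\Psi_n)$ vanishes outside the compact set $\{\|\rho_n\|\geq1/\sqrt2\}$, which contains only finitely many points of $f_n^{-1}(Z)$. Hence for $T\in W[\cG]$ the sum
\[\theta_n(a\hot T):=\sum_{g\in\cG}a(\Psi_n)U_n(c_g)\hot T(g)\]
is finite and belongs to $B_n\hot W$.

\begin{lem}\label{lem:theta}
The sequence $(\theta_n)$ defines a graded $*$-homomorphism $\theta_W\colon S\hot C^*(\cG;W)\to Q(W)$, which is natural in $W$.
\end{lem}
\begin{proof}
Let $T,T'$ be homogeneous and supported in $\{|g|\leq L\}$, and let $a,b\in S$ be homogeneous. As a $Z\times Z$-matrix, $\theta_n(a\hot T)$ has at most $N(L)$ terms in each row and column. Its norm is therefore at most $N(L)\|a\|\sup_g\|T(g)\|$. The multiplicative defect on $a\hot T$ and $b\hot T'$ is, up to the Koszul sign,
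\[\sum_{g,h}\Big(a(\Psi_n)U_n(c_g)b(\Psi_n)U_n(c_h)-(ab)(\Psi_n)U_n(c_{gh})\Big)\hot T(g)T'(h),\]
summed over composable pairs. This matrix has at most $N(L)^2$ terms in each row and column, and by \eqref{eq:asymptotic} the terms tend to zero uniformly. Adjoints are treated in the same way.

We obtain a $*$-homomorphism on the algebraic graded tensor product of $S$ and $W[\cG]$. By the bound for bisections in \ref{para:roe}, any non-degenerate representation of this algebra is the product of graded commuting representations of the two factors. Since $S$ is nuclear and $C^*(\cG;W)$ carries the maximal norm, the homomorphism extends to the completion.
\end{proof}

\subsection{The image of the coarse index}
Let $\beta\in\KO_0(S)$ be the class of the Kasparov module $(S,x)$, where $x$ is multiplication by the coordinate. We define
\begin{equation}\label{eq:tau}
\tau_W\colon\KO_*(C^*(\cG;W))\xrightarrow{\beta\times}\KO_*(S\hot C^*(\cG;W))\xrightarrow{(\theta_W)_*}\KO_*(Q(W))\to\frac{\prod\KO_*(A_n\hot W)}{\bigoplus\KO_*(A_n\hot W)}.
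\end{equation}
To define the last arrow, note that the inclusion of $\bigoplus B_n\hot W$ in $\prod B_n\hot W$ is injective on K-theory in all degrees. So a class in $\KO_*(Q(W))$ lifts to the product. We evaluate a lift at each $n$ and apply the $B_n$-$A_n$-bimodule $H_n$. We write $(y_n)^\flat$ for the class of a sequence in $\prod/\bigoplus$.

We next express the coarse index through a Mishchenko projection. Choose a locally finite cover $(O_i)_{i\in I}$ of $M$ by convex geodesic balls of radius at most $1$, and non-negative functions $\phi_i\in C_c(O_i)$ with $\sum\phi_i^2=1$. Let $z_i\in Z$ be a point nearest to the centre of $O_i$. For $x\in O_i$ let $c_{i,x}$ be the radial geodesic from $x$ to the centre, followed by a fixed shortest geodesic to $z_i$. The lengths of these paths are bounded by some $L_0$, and the map $i\mapsto z_i$ is finite-to-one. Put $P:=C_0(M)\otimes\bK(\ell^2I)$. Then
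\[p(g)_{ij}(x):=\begin{cases}\phi_i(x)\phi_j(x)&\text{if $x\in O_i\cap O_j$ and $g=[c_{i,x}\bar c_{j,x}]$,}\\0&\text{otherwise}\end{cases}\]
defines a projection $p\in P[\cG]$.

Let $F$ be a bounded transform of the $\Cl_{d,0}$-linear Dirac operator on $L^2(M;\slashed S)$. Let $J\cong\bK\hot\Cl_{d,0}$ be the algebra of compact operators of the Hilbert $\Cl_{d,0}$-module $L^2(M;\slashed S)\otimes\ell^2I$. If $e$ is the generator of $\Cl_{0,1}$, then $b\hot1\mapsto b$ and $b\hot e\mapsto bF$ define a $*$-homomorphism on $P\hot\Cl_{0,1}$ modulo $J$. It is the Busby invariant of a semisplit extension of nuclear C*-algebras
\begin{equation}\label{eq:extension}
0\to J\to\cT\to P\hot\Cl_{0,1}\to0.
\end{equation}
After tensoring with a C*-algebra $A$, its boundary map
\[\partial\colon\KO_0(A\otimes P)\cong\KO_1(A\hot P\hot\Cl_{0,1})\to\KO_0(A\hot J)=\KO_d(A)\]
is the pairing with $[\Dir_M]$. (We fix the sign of the periodicity isomorphism so that this holds.) If we apply $C^*(\cG;-)$ to \eqref{eq:extension} instead, we get
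\begin{equation}\label{eq:index}
\Ind_\Gamma(\Dir_{\wM})=\partial[p]\in\KO_0(C^*(\cG;J))=\KO_d(C^*_{\max}(\wM)^\Gamma).
\end{equation}
Indeed, the partition of unity identifies $L^2(\wM;\slashed S)$ with the range of $p$. Under this identification $pFp$ is the lift of $\sum\phi_iF\phi_i$, an invariant finite propagation representative of $[\Dir_{\wM}]$. It is an odd self-adjoint unitary modulo locally compact operators, and the index is by definition the boundary of its class (cf.~\cite[Chapter 12]{HR} and \cite[Section 2.3]{Kub}).

A local diffeomorphism $f\colon V\to M$ has a wrong-way class $f_!\in\KKO(C_0(V),C_0(M))$. It is given by the zero operator on the completion of $C_c(V)$ for the inner product $\langle\xi,\eta\rangle(x)=\sum_{f(v)=x}\xi(v)\eta(v)$. We have
\begin{equation}\label{eq:shriek}
f_!\otimes_{C_0(M)}[\Dir_M]=[\Dir_V].
\end{equation}
This is the \'etale case of the functoriality of wrong-way classes \cite{CS}: the tensor product module is $L^2(V;\slashed S)$, and an operator of order zero with the Dirac symbol is an $F$-connection on it.

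\begin{lem}\label{lem:projection}
We have $\tau_P[p]=((f_n)_![\Phi_n])^\flat$.
\end{lem}
\begin{proof}
Let $n$ be so large that $\varepsilon_nL_0\leq1/2$, and put $V_n':=\{\|\rho_n\|>1/2\}$. As in the proof of Lemma \ref{lem:transport}, every path of length at most $L_0$ lifts from every point of $V'_n$ above its initial point. Let $\cE_n$ be the Hilbert $C_0(M)\otimes A_n$-module obtained by completing $C_c(V_n';E_n)$, with the inner product summed over the fibres of $f_n$. For $a\in S$, the endomorphism $a(\Psi_n)$ has compact support in $V_n'$. So $a\mapsto a(\Psi_n)$ is a graded $*$-homomorphism $S\to\bK(\cE_n)$.

This homomorphism sends $\beta$ to the class of $(\cE_n,\chi(\Psi_n))$, where $\chi(x)=\max(-1,\min(x,1))$. That class is $(f_n)_![\Phi_n]$, because $\chi(\Psi_n)$ represents $[\Phi_n]$ and is unitary outside a compact subset of $V_n'$.

By the lifting property, the formula
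\[(\iota\xi)(x):=\sum_{i\in I}\phi_i(x)\,U_n(c_{i,x})\big(\xi|_{f_n^{-1}(x)}\big)\otimes\delta_i\]
defines an isometric module map $\iota\colon\cE_n\to C_0(M;H_n\otimes\ell^2I)$. It induces an inclusion $\bK(\cE_n)\subset B_n\otimes P$. The resulting homomorphism $\psi_n\colon S\to B_n\otimes P$ has entries
\[\psi_n(a)_{ij}(x)=\phi_i(x)\phi_j(x)\,U_n(c_{i,x})a(\Psi_n)U_n(\bar c_{j,x}),\]
and the image of $(\psi_n)_*\beta$ in $\KO_0(A_n\otimes P)$ is $(f_n)_![\Phi_n]$. On the other hand,
\[\theta_n(a\hot p)_{ij}(x)=\phi_i(x)\phi_j(x)\,a(\Psi_n)U_n(c_g),\qquad g=[c_{i,x}\bar c_{j,x}].\]
The difference has entries $\phi_i(x)\phi_j(x)\Delta_{n,ij}(x)$, where $\sup_{i,j,x}\|\Delta_{n,ij}(x)\|\to0$ by \eqref{eq:asymptotic}. Since $\sum\phi_i^2=1$, the norm of the difference is at most this supremum. Thus $(\psi_n)$ lifts the homomorphism $a\mapsto\theta_P(a\hot p)$, and the lemma follows.
\end{proof}

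\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose the data $\bE_n$ with $\Ind(\bE_n)\neq0$. The extension \eqref{eq:extension} remains exact under the functors $S\hot C^*(\cG;-)$ and $Q(-)$. As $\theta_W$ is natural in $W$, the maps \eqref{eq:tau} commute with its boundary maps and with Clifford periodicity. By \eqref{eq:index}, Lemma \ref{lem:projection} and \eqref{eq:shriek},
\begin{equation}\label{eq:formula}
\tau_J(\Ind_\Gamma(\Dir_{\wM}))=\partial\,\tau_P[p]=\big(\langle(f_n)_![\Phi_n],[\Dir_M]\rangle\big)^\flat=(\Ind(\bE_n))^\flat\neq0.
\end{equation}
Hence $\Ind_\Gamma(\Dir_{\wM})\neq0$.
\end{proof}

\section{Cube-like domains and exotic completions}\label{section:cube}
\subsection{The datum of a cube-like domain}
We use in each direction the tangent potential of \cite{Cec,Zei20}.

\begin{lem}\label{lem:cube}
Let $V$ be a $\square^m$-domain isometrically immersed in $M$, let $E_0\to V$ be a bundle as in Definition \ref{defn:datum}, and let $0<l_j<\mathrm{dist}(\partial_{j,+}V,\partial_{j,-}V)$. There is a Callias datum $\bE$ over $A\hot\Cl_{0,m}$ with
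\[\Ind(\bE)=\pm\Ind(\Dir_{V_\pitchfork,E_0}),\qquad\cR_\bE\geq-\sum_{j=1}^m\frac{\pi^2}{l_j^2}-\binom d2\|R^{E_0}\|_\infty.\]
\end{lem}
\begin{proof}
Smoothing distance functions, we find smooth $x_j\colon V\to\bR$ with $|dx_j|\leq1$ and $\pm x_j>l_j/2$ on $\partial_{j,\pm}V$. The open set $V^\circ:=\bigcap_j\{|x_j|<l_j/2\}$ does not meet $\partial V$. On it put
\[u_j:=\frac\pi{l_j}\tan\frac{\pi x_j}{l_j},\qquad E:=E_0\hot\Cl_{0,m},\qquad\Phi:=\sum_ju_j\hot\epsilon_j,\]
where $\epsilon_j$ is left multiplication by the $j$-th generator. The map $u\colon V^\circ\to\bR^m$ is proper and $\Phi^2=|u|^2$, so this is a Callias datum. The bound on $\cR_\bE$ follows from \eqref{eq:R} and $|du_j|\leq\pi^2/l_j^2+u_j^2$.

The class $[\Phi]$ is the product of $[E_0]$ with the pull-back by $u$ of the Bott generator. So $\Ind(\bE)$ is, up to sign, the index of $\Dir_{E_0}$ on a regular fibre of $u$, which we may take to be a fibre of $x=(x_j)$ near $0$. The linear homotopy from $x$ to the structure map $V\to[-1,1]^m$ has no zero on $\partial V$. Hence this fibre is spin bordant in $V$ to a regular fibre of the structure map, and so to $V_\pitchfork$.
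\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
By Theorem \ref{thm:main} there is $\sigma>0$ such that all data with $\cR_\bE\geq-\sigma$ have index zero. Apply Lemma \ref{lem:cube} and let $l_j$ tend to $\mathrm{dist}(\partial_{j,+}V,\partial_{j,-}V)$.
\end{proof}

\begin{rmk}
A spin structure on $V$ other than the pulled back one is covered by tensoring $E_0$ with a flat real line bundle.

The relative indices of Gromov and Lawson \cite{GL}, which underlie area-enlargeability, also come from Callias data. Let $V$ be a covering of $M$, and let $E_0,E_1$ be bundles of small curvature which are identified by a parallel isometry outside a compact set. Take $E=E_0\oplus E_1^{\mathrm{op}}$. Take $\Phi$ to be the flip of the two summands, multiplied by a proper function of small gradient that vanishes near the compact set.
\end{rmk}

\subsection{Tempered data}
We use the following properties of an exact correspondence functor $\rtimes_\mu$, all for trivial actions on complex C*-algebras. It is a functor, it maps naturally onto the reduced crossed product, and it preserves short exact sequences. Moreover, it satisfies the Fell absorption principle of \cite[Section 2.2]{ABES}:
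\begin{equation}\label{eq:fell}
\Big\|\sum x_g\,g\,\delta_g\Big\|_{(C^*_{\max}\Gamma)\rtimes_\mu\Gamma}\leq\Big\|\sum x_g\,g\Big\|_\mu\qquad\text{for }\sum x_gg\in\bC\Gamma.
\end{equation}
Here $\delta_g$ are the canonical unitaries of the crossed product.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $Z=\{z\}$ and tempered data $\bE_n$ with $\Ind(\bE_n)\neq0$ and $\varepsilon_n\to0$. Write $\theta\colon S\otimes C^*_{\max}\Gamma\to Q:=Q(\bR)$ for $\theta_\bR$. We claim that
\begin{equation}\label{eq:claim}
\|\theta(a\otimes x)\|\leq\|a\|\,\|x\|_\mu\qquad\text{for }a\in S,\ x=\sum x_gg\in\bR\Gamma.
\end{equation}
Granting this, $\theta$ vanishes on $S\otimes\ker(C^*_{\max}\Gamma\to C^*_\mu\Gamma)$, so it factors through $S\otimes C^*_\mu\Gamma$. Now $\theta_J$ is $\theta\hot\mathrm{id}_J$ followed by the canonical map $Q\hot J\to Q(J)$. Hence $\tau_J$ factors through $\KO_d(C^*_\mu\Gamma)$, and \eqref{eq:formula} shows that $\alpha_\mu(M)\neq0$.

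To prove \eqref{eq:claim}, we complexify and forget the gradings. Put $b_{n,g}:=x_g\,a(\Psi_n)U_n(c_g)\in B_n$. We first show that
\begin{equation}\label{eq:tempered}
\Big\|\sum_gb_{n,g}\Big\|_{B_n}=\Big\|\sum_gb_{n,g}\otimes\lambda_g\Big\|_{B_n\otimes_{\min}C^*_r\Gamma}.
\end{equation}
Write $E_n=E'\otimes(\widehat V\times_GC^*_rG)$, where $E'$ is a bundle over $A'$, and represent $A'$ faithfully on a Hilbert space $\cH'$. Then $B_n$ acts faithfully on
\[\cH=H_n\otimes_{A_n}(\cH'\otimes\ell^2G)=\bigoplus_{\hat v}E'_v\otimes_{A'}\cH',\]
where $\hat v$ runs over the points of $\widehat V$ above $z$ and $v$ is the image of $\hat v$ in $V_n$. The lift $\widehat V\to\wM$ sends each $\hat v$ to the fibre of $\wM$ over $z$, which we identify with $\Gamma$. This gives a decomposition $\cH=\bigoplus_{h\in\Gamma}\cH_h$ with $b_{n,g}\cH_h\subset\cH_{gh}$. Consider the unitary on $\cH\otimes\ell^2\Gamma$ which is $1\otimes\lambda_h$ on $\cH_h\otimes\ell^2\Gamma$. It conjugates $b_{n,g}\otimes1$ to $b_{n,g}\otimes\lambda_g$, which proves \eqref{eq:tempered}.

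The canonical homomorphism
\[\Big(\prod B_n\Big)\rtimes_\mu\Gamma\to\frac{\prod B_n\otimes_{\min}C^*_r\Gamma}{\bigoplus B_n\otimes_{\min}C^*_r\Gamma}\]
vanishes on $(\bigoplus B_n)\rtimes_\mu\Gamma$. By exactness it factors through $Q\rtimes_\mu\Gamma$. Together with \eqref{eq:tempered} and functoriality applied to $\theta$, this gives
\[\|\theta(a\otimes x)\|\leq\Big\|\sum x_g\,\theta(a\otimes g)\delta_g\Big\|_{Q\rtimes_\mu\Gamma}\leq\Big\|\sum x_g\,(a\otimes g)\delta_g\Big\|_{(S\otimes C^*_{\max}\Gamma)\rtimes_\mu\Gamma}.\]
By exactness again, the last norm may be computed in $(S^+\otimes C^*_{\max}\Gamma)\rtimes_\mu\Gamma$, where $S^+$ is the unitization. There the element is $a\otimes1$ times the image of $\sum x_g\,g\,\delta_g$. So \eqref{eq:claim} follows from \eqref{eq:fell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
Apply Lemma \ref{lem:cube} to the reduced Mishchenko bundles of the domains. The resulting data are tempered, so Theorem \ref{thm:main2} applies.
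\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{section:examples}
\subsection{Uniform $1$-connectedness does not suffice}
We use an example of Gromov, worked out by Buser and Gromoll \cite{BG}: for every $n\geq1$ there is a metric $g_n$ on $S^3$ with diameter at most $1$ and sectional curvature at most $n^{-2}$.

\begin{proof}[Proof of Theorem \ref{thm:examples} (1)]
Let $I_1,I_2,\dots$ be consecutive closed intervals in $[0,\infty)$, starting at $0$, where $I_n$ has length $2n$ and the gaps have length $1$. Equip $M=D^4\cup(S^3\times[0,\infty))$ with a metric that has the form $g(t)+dt^2$ on the cylinder, with $g(t)=g_n$ for $t\in I_n$.

Every slice $S^3\times\{t\}$ has diameter at most $2$ in $M$. So $M$ is complete and quasi-isometric to a ray. Hence (T1) holds, and the K-theory of the maximal Roe algebra vanishes by the usual Eilenberg swindle. Each ball of radius $R$ lies in a set of the form $S^3\times[a,b]$ or $D^4\cup(S^3\times[0,b])$ whose diameter is at most $2R$ plus a constant. These sets are simply connected, so $M$ is uniformly $1$-connected.

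Let $x$ be a point above the midpoint of $I_n$. The sectional curvature of $S^3\times I_n$ is at most $n^{-2}$. By the Rauch comparison theorem, $|d\exp_x(X)|\geq(\sin1)|X|$ on the ball of radius $n$ in $T_xM$. Fix an embedded band $T^3\times[0,1]$ in the open unit ball of $\bR^4$, of width $w>0$. Its dilation by $n$ is immersed in $M$ by $\exp_x$, and has width at least $nw\sin1$ in the pulled back metric. Since $T^3$ has non-zero index in $\KO_3(C^*\bZ^3)$, the $\mathcal{KO}$-width of $M$ is infinite.
\end{proof}

\subsection{The reduced coarse index can vanish}
We use ghost projections of expanders, as in Higson--Lafforgue--Skandalis \cite{HLS}. The idea of cancelling a Bott class by moving it through the constant functions on a tower of expanders appears in \cite{OAIa}, and the failure of injectivity of reduced coarse assembly is due to \cite{OAIb}. We need a kernel class which is detected by bands in a uniformly $1$-connected space, and we construct one directly.

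Let $G:=\mathrm{SL}_3(\bZ)$ and $\Theta_j:=\mathrm{SL}_3(\bZ/2^j)$ for $j\in\bN=\{0,1,\dots\}$, so that $\Theta_0$ is a point. Choose a $2$-adic unit $t$ which is transcendental over $\mathbb Q$, and put $s:=\mathrm{diag}(t,t^{-1},1)$. The group $G\times\bZ$ acts on $\Theta_j$ by $(g,k)\cdot y=gys^{-k}$, compatibly with the projections $\Theta_{j+1}\to\Theta_j$. The subgroup $G$ acts transitively. We have the following property:
\begin{equation}\label{eq:free}
\text{each $(g,k)\neq(1,0)$ has no fixed point in $\Theta_j$ for all large $j$.}
\end{equation}
Indeed, a fixed point makes $g$ conjugate to $s^k$ modulo $2^j$. If this happens for infinitely many $j$, then $\mathrm{tr}\,g=t^k+t^{-k}+1$. This forces $k=0$, and then $g=1$.

Triangulate $\bR^2$ by cutting each square of the integer grid along a diagonal, and let $\Sigma:=\bR^2\setminus(0,1)^2$. Let $C$ be a finite simplicial complex with $\pi_1(C,c_0)=G$. Let $N_j\to N_0:=\Sigma\times C$ be the covering with fibre $\Theta_j$ defined by the above action. Let $X$ be the simplicial mapping telescope of
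\[\bR^2\leftarrow N_0\leftarrow N_1\leftarrow N_2\leftarrow\cdots,\]
where the first map is the projection to $\Sigma$. The coverings $N_{j+1}\to N_j$ have at most $2^8$ sheets, so $X$ has bounded degree. We give it the path metric.

\begin{lem}\label{lem:X1}
The complex $X$ is uniformly $1$-connected.
\end{lem}
\begin{proof}
An edge loop in a ball of radius $R$ is a product of loops of length bounded in terms of $R$. So it is enough to contract each edge loop of length at most $L$ within a distance depending only on $L$.

Slide such a loop down to the lowest level that it meets. If this level is $\bR^2$, we are done. Otherwise we get a loop of bounded length in some $N_j$. There is a Lipschitz deformation retraction of $N_0$ onto the compact space $\partial\Sigma\times C$. So the image of the loop in $N_0$ represents one of finitely many conjugacy classes of $G\times\bZ$, and the elements of this class have fixed points in $\Theta_j$. By \eqref{eq:free} there is $j(L)$ such that the class is trivial whenever $j\geq j(L)$.

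A null-homotopic edge loop of bounded length in $N_0$ contracts along paths of bounded length. For the factor $C$ this follows from finiteness. A loop in $\Sigma$ either has its convex hull in $\Sigma$ or is one of finitely many. For $j\geq j(L)$ we lift this contraction to $N_j$. For $j<j(L)$ we slide the loop down to $\bR^2$ and contract it there.
\end{proof}

\begin{lem}\label{lem:X2}
The inclusion $\bR^2\subset X$ induces the zero map $\KO_*(C^*_r(\bR^2))\to\KO_*(C^*_r(X))$ of reduced Roe algebras.
\end{lem}
\begin{proof}
Let $X_0\subset X$ be the set of points of all the $N_j$ that lie above $\bZ^2\times\{c_0\}$. It is coarsely dense in $X$. It maps onto $\bZ^2\times\bN$, and the fibre over $(v,j)$ is a copy of $\Theta_j$. Let $\iota\colon\ell^2(\bZ^2\times\bN)\to\ell^2(X_0)$ send each basis vector to the normalized constant function on its fibre, and put $\Pi:=\iota\iota^*$.

Monodromy along loops in $C$ defines an action of $G$ on $X_0$ by permutations of bounded displacement, whose orbits are the fibres. So $\Pi$ is the projection onto the $G$-invariant vectors. Since $G$ has property (T), $\Pi$ is a norm limit of finite propagation operators.

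For each of the three unit shifts $w$ of $\ell^2(\bZ^2\times\bN)$ there is a finite propagation isometry $\tilde w$ of $\ell^2(X_0)$ with $\tilde w\iota=\iota w$. In the directions of $\bZ^2$, it is given by lifting the edges of the grid. In the direction of $\bN$, it sends a point of $N_j$ to the normalized sum of its preimages in $N_{j+1}$. Hence $\iota w\iota^*=\tilde w\Pi$. Likewise $\iota b\iota^*=\tilde b\Pi$ for $b\in\ell^\infty(\bZ^2\times\bN;\bK)$, where $\tilde b$ is the pull-back of $b$.

The products of such $b$ with monomials in the shifts and their adjoints span a dense subspace of $C^*_r(\bZ^2\times\bN)$. So conjugation by $\iota$ is a $*$-homomorphism $C^*_r(\bZ^2\times\bN)\to C^*_r(X_0)$. Because $\Theta_0$ is a point, its restriction to $C^*_r(\bZ^2\times\{0\})$ is induced by the inclusion $\bZ^2\times\{c_0\}\subset X_0$, which is at bounded distance from $\bZ^2\subset\bR^2\subset X$. The map in question therefore factors through $\KO_*(C^*_r(\bZ^2\times\bN))$, which vanishes by the Eilenberg swindle.
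\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} (2)]
Let $Y$ be the $2$-skeleton of $X$, for which both lemmas remain true. Let $K$ be a K3 surface, and let $D$ be a small closed disc in the interior of a triangle of $[0,1]^2\subset\bR^2$.

We construct a spin $7$-manifold $\Omega$ by adding handles to $\bR^2\times K\times[0,1]$ on the side $\bR^2\times K\times\{1\}$. There is one $k$-handle for each $k$-simplex of $Y$ not contained in $\bR^2$, attached according to the boundary of that simplex, with $\bR^2$ identified with $\bR^2\times\{\mathrm{pt}\}\times\{1\}$. The attaching spheres have dimension at most $1$ in a $6$-manifold. So they can be disjointly embedded away from $D\times K$, and framed so that the spin structure extends.

Only finitely many local models are needed. To see this, colour the simplices of $Y$ with finitely many colours so that intersecting simplices have different colours. Then fix disjoint attaching discs and framed connecting arcs, indexed by the colours, once on $S^6$ and once on a fundamental domain of $\bR^2\times K$. Each attaching circle is assembled from boundedly many of these arcs and of standard arcs along the $1$-handles, and its framing is corrected by a fixed twist where necessary. These models give $\Omega$ a metric of bounded geometry, of product form near the boundary. Let $M$ be the part of $\partial\Omega$ other than $\bR^2\times K\times\{0\}$.

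Collapsing the handles to their cores gives a homotopy equivalence $\Omega\simeq Y\cup_{\bR^2}(\bR^2\times K)$ with homotopies of bounded displacement. Since $K$ is compact and simply connected, $\Omega$ is uniformly $1$-connected by Lemma \ref{lem:X1}. Collapsing $K$ as well gives a proper continuous coarse equivalence $q\colon\Omega\to Y$. We may choose $q$ to be the projection on $\bR^2\times K\times\{0\}$ and on $q^{-1}(D)=D\times K\times[0,1]$.

Dually, $\Omega$ is obtained from a collar of $M$ by attaching handles of index at least $5$ and of bounded size. Paths and discs in $\Omega$ can therefore be pushed into $M$ by a bounded deformation. So $M$ is connected and uniformly $1$-connected, and $q|_M$ is a coarse equivalence. Since $\Omega$ is a proper spin bordism over $Y$, we have $q_*[\Dir_M]=q_*[\Dir_{\bR^2\times K}]$ in the locally finite $\KO$-homology of $Y$. Thus the reduced coarse index of $M$ lies in the image of $\KO_6(C^*_r(\bR^2))$, and it vanishes by Lemma \ref{lem:X2}.

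It remains to find the bands. Let $M':=M\setminus(\mathrm{int}\,D\times K)$. The retraction $Y\to\bR^2$ along the telescope maps $Y\setminus\bR^2$ into $\Sigma$. Composing $q$ with this retraction and with the radial projection onto $\partial D$, we get a map $M'\to S^1$ which is the projection on $\partial M'=S^1\times K$. Let $V_n\subset M'$ be a compact connected smooth domain containing the $n$-neighbourhood of $\partial M'$. It is a band of width at least $n$ with $\partial_+V_n=S^1\times K$. The index of $S^1\times K$ in $\KO_5(C^*_r\bZ)\cong\KO_5(\bR)\oplus\KO_4(\bR)$ is non-zero because $\hat A(K)\neq0$.
\end{proof}

\begin{rmk}
By Lemma \ref{lem:tame} and Corollary \ref{cor:cube}, the maximal coarse index of this manifold is non-zero. So it lies in the kernel of the map from the K-theory of the maximal Roe algebra to that of the reduced one.
\end{rmk}

\end{document}
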